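# Multi-stage cancellation for Reed–Solomon codes: binary images achieve the erasure capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers Reed–Solomon (RS) codes over a field of size $2^K$ whose symbols are sent bit by bit over a binary channel. Capacity results for this setting have relied on random maps that change from symbol to symbol. We show that no such maps are needed on the binary erasure channel. The binary image of the full-length RS code, in any basis, achieves capacity. At bit length $N$ the gap to capacity is $O(1/\sqrt{\log N})$, and at a fixed gap the block error probability is $\exp(-\Omega(N/\log^2N))$. The proof regards the $K$ bit planes as users of a multiple-access channel and adapts the $K$-stage cancellation argument of Lee, Lin, Su and Poor. At each stage, a sum-rate constraint forces at least one parity of the users to be decodable, and this parity is cancelled. The argument determines the erasure equivocation of every doubly transitive linear code whose alphabet is no larger than its length. As consequences, binary RS images achieve at least the cutoff rate of every binary memoryless symmetric channel, and Shamir's secret sharing over these fields has a sharp threshold under random bit probing.

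## I. Introduction

Reed–Solomon codes [2] are defined over large fields, but they are usually transmitted as bits. Each symbol of $\mathbb F_{2^K}$ is expanded in a fixed basis, which produces the *binary image* of the code. The optimal symbol distance of an RS code says little about this image. If bits are erased or flipped at a constant rate and $K$ grows, almost every symbol is damaged and symbol-level decoding fails. Bit-level decoding of RS codes has therefore been studied for decades [3]. A basic question is whether the binary image achieves capacity.

Positive results are known when the code is modified. Justesen [4] uses a different inner code at each position. Thommesen [5] and Retter [6] average over random inner maps or random column multipliers. A second line of work replaces randomness by symmetry. Kudekar et al. [7] proved that doubly transitive linear codes achieve the erasure capacity, and the symmetry requirement was relaxed in [8]. Codes with an additional nesting property have been treated on other channels [9]–[11], for alphabets of fixed size. Abdelhadi et al. [12] analyzed two Reed–Muller users by decoding one user, or the sum of the two, and then decoding the remainder.

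These results do not cover the binary image of an RS code. The affine symmetries of the code permute whole symbols. Those that fix one bit also fix the other $K-1$ bits of its symbol, so those bits may have a large influence on it. Moreover, $K$ grows with the length, and the number of parities of one symbol is as large as the length itself.

In this paper we treat the bit planes as $K$ users and follow an idea of Lee, Lin, Su and Poor [1]. Their decoder for the multiple-access relay channel does not attempt to recover all users at once. At each node of a decoding tree, the sum-rate constraint of the remaining users shows that at least one of them is correct. That user is cancelled, and a last step eliminates the wrong candidates. We use the same plan with two changes.

1. The object cancelled at a stage is a linear combination of the users. The residual code is then a subspace subcode [13], and the Singleton bound supplies its sum-rate constraint.
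2. The sum-rate constraint shows only that many parities of a symbol are known. These could depend on the erasure pattern, whereas cancellation needs one parity that is known at almost every position. We find it by proving that the *subspace* of known parities is concentrated.

The concentration step uses a metric-valued form of the influence inequalities of Kahn, Kalai and Linial [14] and Talagrand [15]. Its proof follows the semigroup method [16], and related metric inequalities appear in [17].

Compared with [4]–[6], our theorem concerns the unmodified code, in every basis. Compared with [7]–[12], it allows the number of users to grow as $\log n$, where $n$ is the length in symbols. To our knowledge it is the first capacity theorem for binary images of RS codes without position-dependent maps. On channels other than the erasure channel we prove a rate that is at least the cutoff rate, but we do not reach capacity.

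Section II gives the model and Section III describes the $K$-stage decoder. Section IV contains the results, Section V gives examples, and Section VI concludes. The technical proofs are in the Appendix.

## II. System Model

Let $\mathbb F$ be a field with $s$ elements and let $V=\mathbb F^K$ be the symbol alphabet. The binary case is $s=2$. Dimensions are taken over $\mathbb F$, and $U^*$ denotes the dual of a space $U$. We write $[n]=\{1,\dots,n\}$ and
$$\ell=\ln(n-1).$$

A code is an $\mathbb F$-linear subspace $\mathcal C\subseteq V^n$. Coordinate $i$ of the symbols is regarded as the transmission of user $i$. We make two assumptions.

- **(A1)** The permutations of the $n$ positions that preserve $\mathcal C$ form a doubly transitive group.
- **(A2)** The alphabet size satisfies $s^K\le n$.

Fix linear functionals $\varphi_1,\dots,\varphi_L\in V^*$, the same at every position. A codeword $x$ is sent as the $nL$ values $\varphi_l(x_j)$. Each value is received with probability $t$ and erased otherwise, independently of the others. Let $S\subseteq[n]\times[L]$ be the received set and put $S_j=\{l:(j,l)\in S\}$.

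The receiver knows the codeword up to the space
$$\mathcal N(S)=\{x\in\mathcal C:\ \varphi_l(x_j)=0\text{ for all }(j,l)\in S\}.$$
The equivocation and the block failure probability are
$$h(t)=\mathbb E_t\dim\mathcal N(S),\qquad P_B(t)=\Pr\nolimits_t\{\mathcal N(S)\ne0\}.$$
Gaussian elimination recovers the codeword whenever $\mathcal N(S)=0$.

Our main example has $n=s^K$ and
$$\mathrm{RS}(n,k)=\{(f(a))_{a\in\mathbb F_n}:\ f\in\mathbb F_n[X],\ \deg f<k\},\qquad R=k/n.$$
We identify $\mathbb F_n$ with $V$ through an arbitrary basis and let $\varphi_1,\dots,\varphi_K$ be the coordinates. The result is the *$s$-ary image*, of length $N=nK$ and rate $R$. The substitutions $X\mapsto aX+b$ with $a\ne0$ give (A1), and (A2) holds with equality. The capacity of the channel is $t$, in $s$-ary units.

## III. The Proposed $K$-Stage Decoder

### A. Residual codes

For a subspace $U\subseteq V$, define
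$$\mathcal C_U=\mathcal C\cap U^n,\qquad \mathcal N_U(S)=\mathcal N(S)\cap U^n,\qquad h_U(t)=\mathbb E_t\dim\mathcal N_U(S).$$
Thus $\mathcal C_U$ is the code that remains when every symbol is known modulo $U$. It inherits (A1). The information that one position carries about a uniform element of $U$ is
$$I_t(U)=\mathbb E_t\operatorname{rank}\{\varphi_l|_U:\ l\in S_1\}.$$
The *sum-rate constraint at $U$* compares $\dim\mathcal C_U$ with $nI_t(U)$.

### B. Known parities

Let $S^{\setminus j}$ be $S$ with the entries of position $j$ removed.

**Definition 1 (Extrinsic parity space).** The space of parities of symbol $j$ that are determined by the other positions is
$$W_{U,j}(S)=\{v\in U^*:\ v(x_j)=0\text{ for all }x\in\mathcal N_U(S^{\setminus j})\}.$$

Three properties follow from the definition.

- **(P1)** Adding one element to $S$ either leaves $W_{U,j}$ unchanged or enlarges it by one dimension. Indeed, it imposes at most one new linear equation.
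- **(P2)** $W_{U,j}(S)$ is unchanged when $S$ is permuted by a code symmetry that fixes $j$. By (A1), these symmetries are transitive on the other $n-1$ positions.
- **(P3)** The law of $W_{U,j}$ does not depend on $j$.

### C. The decoding tree

Table I describes the decoder. Its steps correspond to those of the decoder in [1]. It serves to organize the proof, since Gaussian elimination performs at least as well.

**Table I. The $K$-stage decoder**

| Step | Operation |
|---|---|
| A. Tree | The root is $V$. The children of a node $U\ne0$ are the hyperplanes $\ker v$ with $0\ne v\in U^*$. |
| B. Candidates | At node $U$, a candidate is a coset of $\mathcal C_U$. Subtract a representative and choose $v$. Compute $v(x_j)$ wherever $v\in W_{U,j}(S)$, and guess it at the other positions. Each consistent guess specifies a coset of $\mathcal C_{\ker v}$. |
| C. Elimination | Reserve a small random part of the received values. Discard the final candidates that disagree with it. |

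We will show that some path through the tree requires few guesses.

## IV. Performance Analysis

We first determine the equivocation of a general code. We then specialize to RS codes and give two consequences.

**Theorem 1.** *Let $\mathcal C$ satisfy (A1) and (A2). Let $t\ge0$ and $\eta>0$ satisfy $t+3\eta\le1$ and $\eta^2\ell>6$. Then*
$$h(t)\ \ge\ \max_{U\subseteq V}\big[\dim\mathcal C_U-nI_t(U)\big],\tag{1}$$
$$h(t+3\eta)\ \le\ \max_{U\subseteq V}\big[\dim\mathcal C_U-nI_t(U)+\eta n\dim U\big]+nKe^{-\eta\ell}.\tag{2}$$

Taking $\eta$ of order $\ell^{-1/2}$ shows that (1) is tight up to $o(nK)$ and a vanishing shift of $t$.

*Proof.* Let $r_U(S)=\dim\mathcal C_U-\dim\mathcal N_U(S)$ be the rank of the received functionals on $\mathcal C_U$. Position $j$ contributes at most $\operatorname{rank}\{\varphi_l|_U:l\in S_j\}$ to this rank. Hence $\mathbb E_t r_U\le nI_t(U)$, and $h\ge h_U$ gives (1).

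For (2), we first bound the rank from below. Add the positions in order. By submodularity of rank, the contribution of position $j$ is at least what it would be if that position were added last. The latter is the rank of $\{\varphi_l:l\in S_j\}$ on the space
$$\{x_j:x\in\mathcal N_U(S^{\setminus j})\},$$
which has codimension $\dim W_{U,j}$ in $U$. The contribution is therefore at least
$$\operatorname{rank}\{\varphi_l|_U:l\in S_j\}-\dim W_{U,j}.$$
Summing over $j$ and using (P3), we obtain
$$h_U(t)\le\dim\mathcal C_U-nI_t(U)+n\,\mathbb E_t\dim W_{U,1}.\tag{3}$$

Since $h_U\ge0$, any slack in the sum-rate constraint forces $W_{U,1}$ to be large on average. The following lemma converts this into one fixed decodable parity.

**Lemma 1 (One parity is decodable).** *Under the assumptions of Theorem 1, let $U\ne0$ and suppose that $\mathbb E_t\dim W_{U,1}\ge\eta\dim U$. Then there is a nonzero $v\in U^*$, independent of $S$, such that*
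$$\Pr\nolimits_{t+3\eta}\{v\notin W_{U,1}\}\le e^{-\eta\ell}.$$

The proof is in Appendix A. The difficulty is that a random subspace can be large even though each fixed nonzero vector is very unlikely to belong to it.

Now start at the root $U=V$. If Lemma 1 applies at the current node, take its parity $v$ and move to $U'=\ker v$. Within $\mathcal N_U(S)$, the subspace $\mathcal N_{U'}(S)$ is defined by the $n$ equations $v(x_j)=0$. Equation $j$ holds automatically when $v\in W_{U,j}(S)$. Thus
$$\dim\mathcal N_U(S)\le\dim\mathcal N_{U'}(S)+\#\{j:\ v\notin W_{U,j}(S)\}.$$
The last term is the number of guesses in Step B. Taking expectations gives
$$h_U(t+3\eta)\le h_{U'}(t+3\eta)+ne^{-\eta\ell}.\tag{4}$$
Every stage uses the same parameters $t$ and $t+3\eta$, so the loss in rate does not accumulate.

After at most $K$ stages we reach a node $U$ such that either $U=0$ or $\mathbb E_t\dim W_{U,1}<\eta\dim U$. In both cases, monotonicity and (3) give
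$$h_U(t+3\eta)\le h_U(t)\le\dim\mathcal C_U-nI_t(U)+\eta n\dim U.$$
Adding the inequalities (4) along the path proves (2). ∎

For RS codes, one rate condition implies the sum-rate constraints at all nodes.

**Theorem 2.** *Let $n=s^K$, and consider the $s$-ary image of $\mathrm{RS}(n,k)$ in any basis. If $\eta^2\ell>6$ and $R+5\eta\le t\le1$, with $\eta>0$, then*
$$P_B(t)\le2\exp\left(-\frac{\eta^2(1-R)^2\,n}{8\,\ln n\,\ln s}\right).\tag{5}$$
*In particular, binary images of RS codes achieve the capacity of the binary erasure channel with vanishing block error probability.*

*Proof.* A codeword is determined by any $k$ of its symbols, so
$$\dim\mathcal C_U\le k\dim U.$$
Among the $K$ coordinates, some $\dim U$ are linearly independent on $U$. Each is received with probability $\tau$, so
$$I_\tau(U)\ge\tau\dim U.$$
At $\tau=R+\eta$, every bracket in (2) is therefore nonpositive. With $t'=R+4\eta$ we get
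$$h(t')\le nKe^{-\eta\ell}.\tag{6}$$

It remains to carry out Step C. Put $D=(1-R)n$. Every nonzero codeword has at least $D$ nonzero coordinates, and $D\ge5\eta n$. The assumptions imply $\ell>150$ and $\eta\ell>\sqrt{6\ell}$. Since $K\ln s=\ln n$, (6) yields
$$h(t')\ln s\le n\,(\ln n)\,e^{-\sqrt{6\ell}}\le\frac{7n}{\ell}\le\frac{\eta D}{4}.$$

Generate $S$ in two rounds. First draw $S'$ with parameter $t'$. Then add each remaining coordinate independently with probability $(t-t')/(1-t')\ge\eta$.

The variable $\dim\mathcal N(S')$ is a function of $nK$ independent bits, and it changes by at most one when one bit changes. McDiarmid's inequality [18] bounds the probability that it exceeds its mean by $y$ by $\exp(-2y^2/(nK))$. Taking $y=\eta D/(4\ln s)$ gives
$$\Pr\{|\mathcal N(S')|>e^{\eta D/2}\}\le\exp\left(-\frac{\eta^2D^2}{8n\ln n\ln s}\right).\tag{7}$$

A nonzero word of $\mathcal N(S')$ survives the second round with probability at most $(1-\eta)^D\le e^{-\eta D}$. Outside the event in (7), some nonzero word survives with probability at most $e^{-\eta D/2}$. This is no larger than the right side of (7), and (5) follows. ∎

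The classical cyclic code of length $n-1$ is obtained by deleting the symbol $f(0)$. For $t<1$, this amounts to conditioning on an event of probability $(1-t)^K$. The bound (5) is multiplied by $(1-t)^{-K}$, which is polynomial in $n$ for fixed $t$. The cyclic code therefore achieves capacity as well.

We next consider errors. A binary memoryless symmetric (BMS) channel is equivalent to a binary symmetric channel whose crossover probability $p$ is drawn independently at each use and shown to the receiver [19]. Put
$$Z=2\sqrt{p(1-p)},\qquad R_1=1-\mathbb E\log_2(1+Z).$$
By Jensen's inequality, $R_1$ is at least the cutoff rate $1-\log_2(1+\mathbb EZ)$. For an erasure channel, $R_1$ is the capacity.

**Corollary 1.** *Let $s=2$, $\eta>0$, $\eta^2\ell>6$ and $R\le R_1-5\eta$. On the BMS channel, the maximum-likelihood block error probability of the binary image of $\mathrm{RS}(n,k)$ is at most $N$ times the right side of (5). It thus tends to zero at every fixed rate below $R_1$.*

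*Proof.* We use the following inequality of Samorodnitsky [20], in the form applied to decoding in [21]. Appendix C includes a proof. For a binary linear code of length $N$ and $z\in[0,1]^N$, let
$$Q(z)=\sum_{c}\ \prod_{e:\,c_e=1}z_e,$$
where the sum runs over all codewords. If coordinate $e$ is erased independently with probability $\log_2(1+z_e)$, then
$$\log_2Q(z)\le\mathbb E\dim\mathcal N(S).\tag{8}$$

Condition on the crossover probabilities and let $z_e$ be the corresponding values of $Z$. The Bhattacharyya union bound gives a block error probability of at most
$$\min\{1,Q(z)-1\}\le\log_2Q(z).$$
Apply (8) and average over the crossover probabilities. The coordinates are then received independently with probability $R_1$. The error probability is at most $h(R_1)\le NP_B(R_1)$, and Theorem 2 applies. ∎

Finally, consider Shamir's scheme [22] over $\mathbb F_n$, with $n=s^K$. The secret is $f(0)$ for a uniform polynomial $f$ of degree less than $k$, and the shares are the values $f(a)$ with $a\ne0$. An observer sees each coordinate of each share independently with probability $t\in(0,1)$.

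**Corollary 2.** *Fix $s$, $t$ and $R\in(0,1)$, and let $K\to\infty$ with $k/n\to R$. With probability $1-\exp(-\Omega(n/\log n))$ over the observed set, the observation determines the secret if $t>R$, and is exactly independent of it if $t<R$.*

*Proof.* The first claim is the statement above for the cyclic code.

For the second, the dual of the image of $\mathrm{RS}(n,k)$ is the image of $\mathrm{RS}(n,n-k)$ in the trace-dual basis. The coordinates in a set $S$ are linearly independent on the code exactly when no nonzero dual word is supported in $S$. This is the event that the dual code can be decoded from the complement of $S$. Since $1-t>1-R$, Theorem 2 bounds its failure probability by $\exp(-\Omega(n/\log n))$.

Now condition on $S$ containing all $K$ coordinates of $f(0)$. This multiplies the bound by at most $t^{-K}=n^{O(1)}$. On the good event, the secret and the observed coordinates are jointly uniform, and hence independent. ∎

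## V. Examples

The hypothesis $\eta^2\ell>6$ requires very long codes, so our bounds are not estimates for practical lengths. We give three analytical examples instead of simulations.

**1) Symmetry and the first sum-rate constraint do not suffice.** Let $U$ be spanned by half of the coordinates of $V$, and take $\mathcal C=U^n$. This code has rate $1/2$ and is invariant under every permutation of the positions. Nevertheless, (1) gives $h(t)\ge(1-t)N/2$. The constraints at the deeper nodes of the tree are thus needed.

**2) RS images need not resemble random codes.** Let $s=2$, let $K$ be even, and put $r=\sqrt n$ and $m=\lfloor k/r\rfloor$. Consider the polynomials
$$f(X)=\sum_{0\le a,b<m}c_{ab}X^{a+br},\qquad c_{ba}=c_{ab}^{\,r}.$$
They have degree less than $k$ and take values in the subfield $U=\mathbb F_r$. There are $r^{m^2}=2^{(R^2/2+o(1))N}$ of them.

If the basis contains a basis of $U$, these words occupy only half of the coordinates. Their average weight is then at most $N/4$, so exponentially many of them have weight at most $N/4+1$. For $R<0.18$, a typical random linear code has no nonzero word of such weight. The averaged weight distributions of [5], [6] therefore do not describe every image, while Theorem 2 holds in every basis.

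**3) The binary symmetric channel.** At rate $1/2$, Corollary 1 gives vanishing block error whenever $2\sqrt{p(1-p)}<\sqrt2-1$. This includes every $p\le0.044$. For any fixed $p>0$, the fraction of symbols received without error tends to zero, so symbol-level bounded-distance decoding fails. The Shannon limit at this rate is $p\approx0.110$.

## VI. Conclusion

We have shown that binary images of full-length Reed–Solomon codes achieve the erasure capacity in every basis. The proof treats the bit planes as users and cancels one parity at each of $K$ stages. It also gives the equivocation of doubly transitive codes with up to $\log_s n$ users, a rate at least equal to the cutoff rate on BMS channels, and a sharp probing threshold for Shamir's scheme. We have not determined whether these images achieve capacity on the binary symmetric or Gaussian channel, and the decoder of Corollary 1 is not known to be efficient.

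## Appendix

### A. Proof of Lemma 1

**(I) An influence inequality.** Let $E$ be a finite set, and let $S\subseteq E$ contain each element independently with probability $\tau\in(0,1)$. Let $g$ map subsets of $E$ to a metric space. Call $e$ *pivotal* for $S$ if $g(S\cup\{e\})\ne g(S\setminus\{e\})$, and let $p_e$ be the probability of this event.

**Lemma 2.** *Suppose that $\operatorname{dist}(g(S\cup\{e\}),g(S\setminus\{e\}))\le1$ for all $S$ and $e$. If $S'$ is an independent copy of $S$, then*
$$\mathbb E\operatorname{dist}(g(S),g(S'))\le\sum_{e\in E}\frac{p_e}{\ln(1/p_e)}.\tag{9}$$
*A term is read as $0$ when $p_e=0$ and as $\infty$ when $p_e=1$.*

The proof is in Appendix B. We apply the lemma with $E=\{2,\dots,n\}\times[L]$ to functions of $W=W_{U,1}(S)$. Put $J=\sum_ep_e$. By (P2), each $p_e$ occurs at least $n-1$ times in this sum, so $p_e\le Je^{-\ell}$. Hence
$$J\le e^{\ell/2}\quad\Longrightarrow\quad\mathbb E\operatorname{dist}(g(S),g(S'))\le\frac{2J}{\ell}.\tag{10}$$

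**(II) Concentration of $W$.** Put $d=\dim U$. The assumptions give $\eta\le1/3$ and $\ell>54$. Together with (A2), they imply
$$\ln n\le\tfrac54\ell,\qquad d\le2\ell,\qquad d/\eta\le\ell^{3/2}\le e^{\ell/2}.$$

Equip the subspaces of $U^*$ with the usual subspace metric
$$\operatorname{dist}(A,B)=\dim A+\dim B-2\dim(A\cap B).$$
By (P1), $g=W$ satisfies the hypothesis of Lemma 2. Differentiating the product measure and using (P1) again gives
$$\frac{\mathrm d}{\mathrm d\tau}\,\mathbb E_\tau\dim W=J.$$
The expectation lies in $[0,d]$, so there is $\tau_0\in(t,t+\eta)$ at which $J\le d/\eta$. At $\tau_0$, (10) gives
$$\mathbb E\operatorname{dist}(W,W')\le\delta:=\frac{2d}{\eta\ell},$$
where $W'$ is an independent copy of $W$. The condition $\eta^2\ell>6$ says that $3\delta<\eta d$.

**(III) A fixed parity.** Choose a value $w$ of $W'$ with $\mathbb E_{\tau_0}\operatorname{dist}(W,w)\le\delta$. By monotonicity, $\mathbb E_{\tau_0}\dim W\ge\eta d$. Since dimensions differ by at most the distance,
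$$\dim w\ge\eta d-\delta>2\delta.$$

By Markov's inequality, $\operatorname{dist}(W,w)\le2\delta$ with probability at least $1/2$. On this event,
$$\dim(W\cap w)\ge\dim w-2\delta>0,$$
so $W\cap w$ contains at least $\frac12s^{\dim w-2\delta}$ nonzero vectors. Averaging over the nonzero vectors of $w$, we find $v\ne0$ with
$$\Pr\nolimits_{\tau_0}\{v\in W\}\ge\tfrac14s^{-2\delta}\ge\tfrac14n^{-4/(\eta\ell)}\ge e^{-6/\eta}\ge e^{-\eta\ell}.\tag{11}$$
The second inequality uses $s^d\le n$, which follows from (A2).

**(IV) Amplification.** This step is the sharp-threshold argument of [15], [23], as used in [7]. Let $\mu(\tau)=\Pr_\tau\{v\in W\}$. If $\mu\equiv1$, the lemma holds. Otherwise (11) shows that $0<\mu<1$ on $(0,1)$.

Apply (10) to the increasing function $g=\mathbf 1\{v\in W\}$, with the discrete metric. For this function,
$$J=\mu',\qquad \mathbb E\operatorname{dist}(g(S),g(S'))=2\mu(1-\mu).$$
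If $J\le e^{\ell/2}$, then (10) gives $\mu'\ge\ell\mu(1-\mu)$. The same bound is immediate if $J>e^{\ell/2}$. Thus
$$\frac{\mathrm d}{\mathrm d\tau}\ln\frac{\mu}{1-\mu}\ge\ell.$$
By (11), the logarithm is at least $-\eta\ell$ at $\tau_0$. It is therefore at least $\eta\ell$ at $\tau_0+2\eta<t+3\eta$. Since $\mu$ is increasing, $1-\mu(t+3\eta)\le e^{-\eta\ell}$. ∎

### B. Proof of Lemma 2

Let $S_\rho$ be obtained from $S$ by keeping each coordinate with probability $\rho$ and resampling it otherwise. Let $T_\rho$ be the associated averaging operator.

We use hypercontractivity for the biased cube [24]:
$$\|T_\rho u\|_2\le\|u\|_{1+\rho^{4\alpha}},\qquad\alpha=\frac{1-2\tau}{\ln((1-\tau)/\tau)},$$
with $\alpha=1/2$ at $\tau=1/2$. The number $\alpha$ is the logarithmic mean of $\tau$ and $1-\tau$. It lies between their geometric and arithmetic means, so
$$2\tau(1-\tau)\le\alpha\le\tfrac12.$$
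For an event $B$ of probability $p$, it follows that
$$\Pr\{S\in B,\ S_\rho\in B\}=\|T_{\sqrt\rho}\mathbf 1_B\|_2^2\le p^{2/(1+\rho^{2\alpha})}\le p^{1+\alpha(1-\rho)}.\tag{12}$$
The last step uses $2/(1+y)\ge1+(1-y)/2$ for $y\in[0,1]$, and $1-\rho^{2\alpha}\ge2\alpha(1-\rho)$.

Put $G(\rho)=\mathbb E\operatorname{dist}(g(S),g(S_\rho))$. Then $G(1)=0$, and $G(0)$ is the left side of (9). For a coordinate $e$, let $d^e_{ab}$ be this distance when the $e$th coordinates of $S$ and $S_\rho$ are set to $a$ and $b$.

The joint law of these two coordinates has derivative $\tau(1-\tau)$ in $\rho$ at $(0,0)$ and $(1,1)$, and derivative $-\tau(1-\tau)$ at the other two points. Therefore
$$-G'(\rho)=\tau(1-\tau)\sum_e\mathbb E\big[d^e_{10}+d^e_{01}-d^e_{11}-d^e_{00}\big].$$
The bracket vanishes unless $e$ is pivotal for both $S$ and $S_\rho$. By the triangle inequality it is at most $2$. Applying (12) to the event that $e$ is pivotal, we obtain
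$$G(0)\le2\tau(1-\tau)\sum_e\int_0^1p_e^{1+\alpha(1-\rho)}\,\mathrm d\rho\le\frac{2\tau(1-\tau)}{\alpha}\sum_e\frac{p_e}{\ln(1/p_e)}.$$
The prefactor is at most one. ∎

### C. Proof of (8)

The MacWilliams identity expresses $Q(z)$ as a positive multiple of
$$\sum_u\prod_e\big(1+(-1)^{u_e}z_e\big),$$
where $u$ runs over the dual code. Hence $Q\ge0$ on $[-1,1]^N$.

Fix all variables except $z_e$ in $[0,1]$, and write $Q=A+z_eB$. Then $A\ge1$ and $B\ge0$, and setting $z_e=-1$ shows that $B\le A$.

Let $\lambda=\log_2(1+z_e)$. The concave function $y\mapsto(1+y)^\lambda$ agrees with $1+z_ey$ at $y=0$ and $y=1$, so it dominates that function on $[0,1]$. Taking $y=B/A$ gives
$$\log_2(A+z_eB)\le(1-\lambda)\log_2A+\lambda\log_2(A+B).$$
Thus replacing $z_e$ by a Bernoulli variable of mean $\lambda$ does not decrease the expectation of $\log_2Q$. Make this replacement for every coordinate. At the end, $Q$ counts the codewords supported on the erased coordinates, so $Q=|\mathcal N(S)|$. ∎
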